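\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}

\title[The exact defect of $abcd$ solitary waves]{The exact defect of $abcd$ Boussinesq solitary waves over a slowly variable bottom}
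\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Laire, Goubet, Mart\'inez Martini, Mu\~noz and Poblete showed that a stable solitary wave of the Hamiltonian $abcd$ system survives a bottom $h=\ve h_0(\ve t,\ve x)$, up to an $H^1$ error $O(\ve^{1/2})$. Under the same hypotheses we find the true size of this error. The solution is unique, and at all times after the interaction its distance to the family of solitary waves is comparable to $\ve^{k_*-1/2}$, where $k_*$ is the first order at which a long wave is emitted.

One has $k_*=1$ exactly when $h_0$ has a nonzero integral along some line of slope $\pm1$. For any other nonzero profile, $k_*=2$ for all nonzero multiples of $h_0$ except at most one, and the exception can occur. We also compute the change of speed and the phase shift, and we treat bottoms whose amplitude is small but independent of $\ve$.
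\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Setting of the problem}
We study the $abcd$ system over a moving bottom $h=h(t,x)$, in the generic Hamiltonian regime, normalized so that $b=d=1$:
\begin{equation}\label{abcd}
\begin{cases}
(1-\p_x^2)\p_t\eta+\p_x\big(a\,\p_x^2u+u+u(\eta+h)\big)=(-1+a_1\p_x^2)\p_th,\\
(1-\p_x^2)\p_tu+\p_x\big(c\,\p_x^2\eta+\eta+\tfrac12u^2\big)=c_1\p_t^2\p_xh .
\end{cases}
\end{equation}
Here $(t,x)\in\R^2$, $a,c<0$ and $a_1,c_1\in\R$. The flat-bottom model is due to Bona, Chen and Saut \cite{BCS}, and the bottom terms to M.~Chen \cite{Chen2}.

In \cite{DGMMP}, de Laire, Goubet, Mart\'inez Martini, Mu\~noz and Poblete sent a stable solitary wave across a bottom $h=\ve h_0(\ve t,\ve x)$. They constructed a solution that is a pure solitary wave as $t\to-\infty$, and proved that after the interaction it stays within $O(\ve^{1/2})$ of the translates of that wave in $H^1\times H^1$. They expect the exponent $1/2$ to be universal. Their theorem has no lower bound, so it does not decide whether the interaction is inelastic. It also leaves aside uniqueness, the change of speed, and larger bottoms. These are the questions treated here.

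\subsection{The Cauchy problem}
We write $\|\cdot\|$ for the norm of $H^1\times H^1$ and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. Set
\[
A=1-\p_x^2,\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}c&0\\0&a\end{pmatrix},\quad
\bv\circ\bw=(v_2w_2,\ v_1w_2+v_2w_1).
\]
The expression $(\bv\circ\bv')\cdot\bv''$ is symmetric in its three arguments. The flat-bottom energy and momentum are
\[
H[\bv]=\frac12\int\big(-K\bv_x\cdot\bv_x+|\bv|^2+v_1v_2^2\big),\qquad P[\bv]=\frac12\la JA\bv,\bv\ra,
\]
so that $H'[\bv]=K\bv_{xx}+\bv+\frac12\bv\circ\bv$. In the unknown $\bv=(\eta+h,u)$, the bottom becomes an external force and \eqref{abcd} reads
\begin{equation}\label{S}
\cS(\bv):=A\p_t\bv+\p_xJ\big(H'[\bv]-\bF\big)=0,\qquad
\bF=\big(h+ch_{xx}+c_1h_{tt},\ (a_1-1)h_{tx}\big).
\end{equation}
The linear part generates a bounded group on $H^1\times H^1$, and the nonlinearity $A^{-1}\p_xJ(\bv\circ\bv)$ is smooth on that space. Hence the equation is locally well posed, and a solution continues as long as its norm is bounded (see \cite{BCS,DGMMP}). Moreover,
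\begin{equation}\label{balance}
\frac{d}{dt}H[\bv]=\la H'[\bv],A^{-1}J\bF_x\ra,\qquad \frac d{dt}P[\bv]=\la\bv,\bF_x\ra .
\end{equation}
For the decay of small solutions over a variable bottom, see \cite{MMP}.

\subsection{Solitary waves}
A solitary wave $\bQ_\omega(x-\omega t)$ of the flat system solves $H'[\bQ_\omega]=\omega JA\bQ_\omega$. Such waves exist for $|\omega|<\min\{1,\sqrt{ac}\}$, see \cite{BCL}. When $a=c=-1$, M.~Chen \cite{Chen1} found the explicit family
\begin{equation}\label{explicit}
\bQ_\omega(x)=-3(1-\kappa^{-2})\sech^2(x/2)\,(1,\kappa),\qquad \omega=\frac2\kappa-\kappa,\qquad 1<|\kappa|<2,
\end{equation}
whose spectral stability was proved in \cite{HSS}.

\subsection{Main results}
The hypotheses are those of \cite{DGMMP}, except that $\omega$ may have any sign.

\medskip\noindent{\bf Hypotheses on the bottom.} The profile $h_0\in C^\infty(\R^2)$ is fixed and, for some $k_0,l_0>0$,
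\begin{equation}\label{hyp}
|\p_s^k\p_y^lh_0(s,y)|\le C_{k,l}\,e^{-k_0|s|-l_0|y|},\qquad k,l\ge0 .
\end{equation}

\noindent{\bf Hypotheses on the solitary wave.} We fix $|\omega|<\min\{1,\sqrt{ac}\}$ and an even profile $\bQ_\omega$. With $\cL=H''[\bQ_\omega]-\omega JA$, we assume:
\begin{enumerate}
\item[$(i)$] the kernel of $\cL$ is spanned by $\bQ_\omega'$;
\item[$(ii)$] $\cL$ has exactly one negative eigenvalue, which is simple;
\item[$(iii)$] $\Pi'(\omega)<0$, where $\Pi(\sigma)=P[\bQ_\sigma]$.
\end{enumerate}
Here $(\bQ_\sigma)_{\sigma\in\Omega}$ is the smooth branch through $\bQ_\omega$ given by Lemma \ref{family}, and $\Omega$ is a small compact interval around $\omega$. The waves \eqref{explicit} satisfy $(i)$--$(iii)$; see \cite{HSS,DGMMP} or Subsection \ref{exceptional}.

\medskip
For $\bv$ close to a translate of $\bQ_\omega$, define $\sigma(\bv)$ by $\Pi(\sigma(\bv))=P[\bv]$. The \emph{defect} and the \emph{excess energy} of $\bv$ are
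\[
d(\bv)=\inf_{\sigma\in\Omega,\ y\in\R}\|\bv-\bQ_\sigma(\cdot-y)\|,\qquad \cD[\bv]=H[\bv]-H[\bQ_{\sigma(\bv)}].
\]
We also set
\[
M(\sigma)=(M_1,M_2)(\sigma)=\int\bQ_\sigma,\qquad X_\sigma f(y)=\int_\R f(s,y+\sigma s)\,ds,\qquad T_\ve=\ve^{-1}(\log\ve)^2 .
\]
Finally, $B_1=(p,q)$ denotes the linear long wave created by the bottom:
\begin{equation}\label{linearwave}
\p_sB_1+J\p_yB_1=(0,\p_yh_0),\qquad B_1(-\infty)=0.
\end{equation}

\begin{theorem}\label{MT}
Let $h=\ve h_0(\ve t,\ve x)$ and $x_0\in\R$. There exist $\gamma>0$, an index $k_*\in\{1,2,\dots\}\cup\{\infty\}$, numbers $\omega_j$ and, if $k_*<\infty$, a nonzero pair $r^+,r^-\in H^\infty(\R)$, all independent of $\ve$, with the following properties for small $\ve>0$.
\begin{enumerate}
\item \emph{Existence and uniqueness.} Exactly one $H^1\times H^1$ solution of \eqref{abcd} satisfies
\begin{equation}\label{incoming}
\lim_{t\to-\infty}\|(\eta,u)(t)-\bQ_\omega(\cdot-\omega t-x_0)\|=0 .
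\end{equation}
It is global and bounded.
\item \emph{Pre-interaction and interaction regimes.} There is a smooth function $Y_1$ such that, for each fixed $L\geq 1$, the quantity
\[
\big\|(\eta+h,u)(t)-\bQ_\omega(\cdot-\omega t-Y_1(\ve t))-\ve B_1(\ve t,\ve\,\cdot)\big\|
\]
is at most $C\ve e^{\gamma\ve t/2}$ for $t\le0$, and at most $C\ve(1+\ve t)^C$ for $0\le t\le L\ve^{-1}|\log\ve|$. One has $Y_1(s)=x_0+O(e^{\gamma s})$ as $s\to-\infty$ and $Y_1(s)=x_0+\omega_1s+\Delta+o(1)$ as $s\to+\infty$, where
\begin{equation}\label{shift}
\omega_1=\frac{\p_y\Gamma(\omega,0)}{\Pi'(\omega)},\qquad \Delta=-\frac{\p_\sigma\Gamma(\omega,0)}{\Pi'(\omega)},\qquad \Gamma(\sigma,y)=M_1(\sigma)\,X_\sigma h_0(y).
\end{equation}
\item \emph{Exit regime.} Fix an integer $1\le k\le k_*$ and put $\omega_\ve=\omega+\sum_{1\le j<k}\ve^j\omega_j$. There is a $C^1$ function $\rho$ such that, for all $t\ge T_\ve$,
\[
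\|(\eta,u)(t)-\bQ_{\omega_\ve}(\cdot-\rho(t))\|+|\rho'(t)-\omega_\ve|\le C\ve^{k-1/2}.
\]
\item \emph{Exact defect.} If $k_*<\infty$, then for all $t\ge T_\ve$,
\begin{gather*}
C^{-1}\ve^{k_*-1/2}\le d\big((\eta,u)(t)\big)\le C\ve^{k_*-1/2},\\
\cD[(\eta,u)(t)]=\frac{\ve^{2k_*-1}}4\Big((1-\omega)\|r^+\|_{L^2}^2+(1+\omega)\|r^-\|_{L^2}^2+O(\ve^{1/4})\Big).
\end{gather*}
\end{enumerate}
The constants, and the smallness of $\ve$, may depend on $L$ in $(2)$ and on $k$ in $(3)$.
\end{theorem}

The exit estimate of \cite{DGMMP} is the case $k=1$ of (3). By (2), the wave leaves the interaction with speed $\omega+\ve\omega_1$ and shift $\Delta$, to leading order.

We next determine $k_*$. Call $h_0$ \emph{radiating} if $X_1h_0$ and $X_{-1}h_0$ are not both identically zero. Every profile with nonzero integral is radiating. The profiles $h_0=g_{ss}-g_{yy}$, with $g$ satisfying \eqref{hyp}, are not.

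\begin{theorem}\label{order}
In the setting of Theorem \ref{MT}, the following hold.
\begin{enumerate}
\item One has $k_*=1$ if and only if $h_0$ is radiating. In that case $r^\pm=\pm(X_{\pm1}h_0)'$.
\item If $h_0\ne0$ is not radiating, then the profile $\lambda h_0$ has $k_*=2$ for every real $\lambda\ne0$, with at most one exception. When $k_*=2$, the pair $r^\pm$ is given by \eqref{r2}.
\item For each of the waves \eqref{explicit}, there is a profile $h_0\ne0$ with $k_*\ge3$.
\end{enumerate}
\end{theorem}

Thus the order $\ve^{1/2}$ is exact for radiating bottoms and for no others.

We now let the amplitude be a second parameter $\delta$. Let $B_0=(p_0,q_0)$ solve the forced Saint-Venant system
\begin{equation}\label{SV}
\p_sp_0+\p_y\big((1+p_0)q_0\big)=0,\qquad \p_sq_0+\p_y\big(p_0+\tfrac12q_0^2\big)=\delta\,\p_yh_0,\qquad B_0(-\infty)=0 .
\end{equation}
For $\mu=(\sigma,B)$, let $\Phi_\mu$ be the solitary wave of speed $\sigma$ on the constant state $B$ (Lemma \ref{family}). Let $Y_0$, with $Y_0(s)-\omega s\to0$ as $s\to-\infty$, solve
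\begin{equation}\label{ODE}
\frac d{ds}P[\Phi_{\mu(s)}]=-\frac12\,\p_yB_0(s,Y_0)\cdot\int\Phi_{\mu(s)}\circ\Phi_{\mu(s)},\qquad \mu(s)=\big(\dot Y_0,B_0(s,Y_0)\big).
\end{equation}

\begin{theorem}\label{large}
There are $\delta_0,s_0,\ell_0,C_0>0$ with the following property. Let $h=\delta h_0(\ve t,\ve x)$ with $\ve\le\delta\le\delta_0$, fix $L\ge1$, and let $\ve$ be small depending on $L$.
\begin{enumerate}
\item Exactly one solution satisfies \eqref{incoming}. It exists for $\ve t\le\min\{s_0/\delta,L|\log\ve|\}$, and for these times
\[
\big\|(\eta+h,u)(t)-B_0(\ve t,\ve\,\cdot)-\Phi_{\mu(\ve t)}(\cdot-\rho(t))\big\|\le C\delta\ve^{1/2},
\]
where $|\rho(t)-x_0-\ve^{-1}Y_0(\ve t)|\le C\delta(1+\ve|t|)^C$.
\item Suppose $h_0\ne0$. Put $\ell=\delta\ve^{-1/2}$ if $h_0$ is radiating, and $\ell=\delta^2\ve^{-1/2}$ otherwise. If $\delta\ge C_0\ve$ and $\ell\le\ell_0$, then the solution is global and
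\[
C^{-1}\ell\le d\big((\eta,u)(t)\big)\le C\ell\qquad\text{for all }t\ge T_\ve .
\]
\end{enumerate}
\end{theorem}

In the range of (2), every nonzero bottom is inelastic, without exception. The resulting thresholds $\delta\sim\ve^{1/2}$ and $\delta\sim\ve^{1/4}$ cannot be improved: if $\delta$ is a positive power of $\ve$ and $\ell\to\infty$, the $L^2$ norm of the solution after the interaction tends to infinity. For fixed $\delta$, part (1) reaches the time scale $1/(\delta\ve)$ on which the long wave may break.

\subsection{Novelty and scope of the present work}
The closest earlier result is the main theorem of \cite{DGMMP}. For gKdV and NLS solitons in slowly varying media, upper and lower bounds on the defect were obtained by Mu\~noz \cite{Mu1,Mu2,Mu3}, building on the work of Martel and Merle on collisions \cite{MM}; see also Holmer \cite{Ho}. The shelf shed by a slowly varying solitary wave is classical at the formal level \cite{KN,Gr}. Recently, Holmer and Malik \cite{HM} identified the acoustic radiation of a forced Gross--Pitaevskii soliton as a weak limit on bounded slow times, and deduced a square-root lower bound. The point source in \eqref{B2} is the analogue of theirs.

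In the present problem the bottom radiates by itself, and this competes with the shelf. The second-order radiation of the bottom can never vanish on its own (Lemma \ref{rigid}), but the shelf can cancel it (Subsection \ref{exceptional}).

Some questions remain open. We do not know whether $k_*=\infty$ is possible for a nonzero profile. We make no claim for all times when $\ell$ is large. We also do not prove asymptotic stability; for that question in a different $abcd$ regime, see \cite{MaMu}.

\subsection*{Idea of proof}
We build an approximate solution to every order in $\ve$ by matched expansions, as Goodman and Xin did for viscous shocks \cite{GX}. Since the wave is subsonic, the outer terms solve transmission problems across a noncharacteristic curve. The linearized flow loses only a fixed power of $\ve$, which the accuracy of the expansion absorbs; this scheme is in the spirit of Grenier \cite{Gre}. It gives the solution up to time $L\ve^{-1}|\log\ve|$. From then on, $\cD$ is almost conserved and comparable to $d^2$, so it carries both bounds to $t=+\infty$.

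\subsection*{Organization of this paper}
Section \ref{sec2} collects the preliminary lemmas. The approximate solution is built in Section \ref{sec3} and justified in Section \ref{sec4}. Section \ref{sec5} computes the outgoing waves and proves Theorem \ref{order}. Section \ref{sec6} completes the proofs of Theorems \ref{MT} and \ref{large}.

\section{Preliminaries}\label{sec2}

\subsection{Solitary waves on a constant state}
For $\mu=(\sigma,B)\in\R\times\R^2$, let
\[
\cL_\mu^\infty=K\p_z^2+I+B\circ{}-\sigma JA .
\]
For $\mu$ near $(\omega,0)$, its symbol is a symmetric matrix bounded below by $C^{-1}(1+k^2)$. In particular, $\cL^\infty_\mu$ acts bijectively on polynomials and preserves their degree. The function $B+\Phi(x-\sigma t)$ solves the flat system when
\begin{equation}\label{profile}
\cL_\mu^\infty\Phi+\tfrac12\Phi\circ\Phi=0 .
\end{equation}

Fix a smooth $\Theta$, equal to $0$ for $z\le-1$ and to $1$ for $z\ge1$. Let $\mathscr S$ be the Schwartz class. Let $\mathscr P$ be the space of functions $f=\Theta f^\infty+\mathring f$, where $f^\infty$ is a polynomial and $\mathring f\in\mathscr S$. In families the degree is always bounded, and we use the seminorms of $\mathring f$ and the coefficients of $f^\infty$. The space $\mathscr P$ is stable under products, multiplication by polynomials, $\p_z$, and $\p_z^{-1}:=\int_{-\infty}^z$.

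\begin{lemma}\label{family}
Near $(\omega,0)$ there is a smooth map $\mu\mapsto\Phi_\mu\in\mathscr S$ of even solutions of \eqref{profile}, with $\Phi_{(\omega,0)}=\bQ_\omega$ and $\p_\sigma P[\Phi_\mu]<0$. The operator $\cL_\mu=\cL_\mu^\infty+\Phi_\mu\circ{}$ satisfies
\begin{equation}\label{dPhi}
\cL_\mu\Phi_\mu'=0,\qquad \cL_\mu\big(\p_\mu\Phi_\mu\cdot(\tau,b)\big)=\tau JA\Phi_\mu-b\circ\Phi_\mu .
\end{equation}
If $g\in\mathscr P$ and $\la g,\Phi_\mu'\ra=0$, there is a unique $f=\cL_\mu^{-1}g\in\mathscr P$ with $\cL_\mu f=g$ and $\la f,\Phi'_\mu\ra=0$. It depends continuously on $g$ and smoothly on $\mu$, and $f^\infty=(\cL_\mu^\infty)^{-1}g^\infty$.
\end{lemma}

\begin{proof}
The profile $\bQ_\omega$ and its derivatives decay exponentially \cite[Section 2.2]{DGMMP}. Let $E^m=\sech(\tau_0z)H^m$ with $\tau_0>0$ small. The symbol of $(\cL^\infty_\mu)^{-1}$ is analytic in a strip, so this operator maps $E^m$ to $E^{m+2}$ and $\mathscr S$ to $\mathscr S$, smoothly in $\mu$. On even functions, $\cL:E^2\to E^0$ is a compact perturbation of an isomorphism, and it is injective by $(i)$. The implicit function theorem gives $\Phi_\mu$. Iterating $\Phi=-\frac12(\cL_\mu^\infty)^{-1}(\Phi\circ\Phi)$ gives smoothness in every $E^m$. Differentiating \eqref{profile} gives \eqref{dPhi}.

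Since $0$ is a simple isolated eigenvalue of $\cL$, the kernel of $\cL_\mu$ is spanned by $\Phi_\mu'$. If $g\in\mathscr S$, the $H^2$ solution satisfies $f=(\cL_\mu^\infty)^{-1}(g-\Phi_\mu\circ f)$, and iteration puts it in $\mathscr S$. In general, $g-\cL_\mu(\Theta(\cL_\mu^\infty)^{-1}g^\infty)$ belongs to $\mathscr S$ and is orthogonal to $\Phi_\mu'$, so the previous case applies.
\end{proof}

We write $\bQ_\sigma=\Phi_{(\sigma,0)}$ and $\Lambda\bQ=\p_\sigma\bQ_\sigma|_{\sigma=\omega}$. Thus $\cL\Lambda\bQ=JA\bQ_\omega$.

\subsection{Coercivity}
Hypotheses $(i)$--$(iii)$ imply (see \cite{GSS} and \cite[Section 2.6]{DGMMP}) that
\begin{equation}\label{coer}
\la\cL_{(\sigma,0)}\psi,\psi\ra\ge C^{-1}\|\psi\|^2-C\la\psi,\bQ_\sigma'\ra^2-C\la\psi,JA\bQ_\sigma\ra^2
\end{equation}
for $\sigma=\omega$, and hence for all $\sigma\in\Omega$.

We also use the standard modulation of the center. If $\bv$ is close to a translate of $\bQ_\sigma$, there is $\rho$ such that $\psi=\bv(\cdot+\rho)-\bQ_\sigma$ is orthogonal to $\bQ'_\sigma$ and $\|\psi\|\le C\inf_y\|\bv-\bQ_\sigma(\cdot-y)\|$. Along a solution of \eqref{S}, $\rho$ is $C^1$, and differentiating the orthogonality gives
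\begin{equation}\label{modul}
|\rho'-\sigma|\le C\big(\|\psi\|+\|\bF_x\|_{L^2}\big).
\end{equation}

\begin{lemma}\label{defect}
If $\bv$ is close enough to a translate of $\bQ_\omega$, then $\cD[\bv]$, $d(\bv)^2$ and $\inf_y\|\bv-\bQ_{\sigma(\bv)}(\cdot-y)\|^2$ are comparable. If $\bv=\bQ_\sigma+\xi$ with $|\sigma-\omega|+\|\xi\|$ small, then
\begin{equation}\label{Dexp}
\cD[\bv]=\tfrac12\la\cL_{(\sigma,0)}\xi,\xi\ra+O\big(\|\xi\|^3+\la JA\bQ_\sigma,\xi\ra^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi'\ne0$, we have $|\sigma(\bv)-\sigma|\le C(|\la JA\bQ_\sigma,\xi\ra|+\|\xi\|^2)$. Also,
\[
\cD[\bv]=(H-\sigma P)[\bv]-(H-\sigma P)[\bQ_{\sigma(\bv)}].
\]
Expanding both terms at the critical point $\bQ_\sigma$ gives \eqref{Dexp}.

Now take $\sigma=\sigma(\bv)$ and translate so that $\xi\perp\bQ_\sigma'$. Then $\la JA\bQ_\sigma,\xi\ra=-P[\xi]$, and \eqref{coer} shows that $\cD[\bv]$ is comparable to $\|\xi\|^2$. Finally, if $\bv$ is at distance $r$ from a translate of some $\bQ_{\sigma}$, then $|\sigma-\sigma(\bv)|\le Cr$. Hence $\bv$ is at distance at most $Cr$ from a translate of $\bQ_{\sigma(\bv)}$.
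\end{proof}

\subsection{The long wave and the leading trajectory}
We treat the two kinds of bottom together.
\begin{itemize}
\item[(A)] $h=\ve h_0(\ve t,\ve x)$. We set $\delta=0$ and $\vartheta=1$, so that $B_0=0$ and $Y_0=\omega s$.
\item[(B)] $h=\delta h_0(\ve t,\ve x)$. We set $\vartheta=\delta$ and expand in $\ve$ at fixed $\delta$.
\end{itemize}
All constants are uniform in $\delta\in[0,\delta_0]$. The slow time ranges over $s\le s_0/\delta$, which is all of $\R$ in case (A). A dot denotes $d/ds$.

\begin{lemma}\label{long}
There are $\delta_0,s_0>0$ and $\gamma\in(0,k_0]$ such that \eqref{SV} and \eqref{ODE} have smooth solutions for $s\le s_0/\delta$. For all multi-indices $\alpha$ and all $j\ge2$,
\begin{gather}
\|\p^\alpha B_0(s)\|_{L^2}+|\dot Y_0-\omega|\le C_\alpha\delta\min\{1,e^{\gamma s}\},\label{B0}\\
|\p^\alpha B_0(s,y)|+|\p_s^jY_0(s)|\le C_{\alpha,j}\,\delta e^{-\gamma|s|}\quad\text{if }|y-Y_0(s)|\le1 .\label{B0loc}
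\end{gather}
\end{lemma}

\begin{proof}
The Riemann invariants $R_\pm=2(\sqrt{1+p_0}-1)\pm q_0$ satisfy
\[
\p_sR_\pm\pm\big(1+\tfrac14(3R_\pm-R_\mp)\big)\p_yR_\pm=\pm\delta\,\p_yh_0 .
\]
For $m\ge2$, the usual energy estimate gives
\[
\frac d{ds}\|R\|_{H^m}\le C_m\|R\|_{H^2}\|R\|_{H^m}+C_m\delta e^{-k_0|s|}.
\]
Consider the solutions that vanish at $s=-n$. The case $m=2$ fixes $s_0$, and Gronwall's lemma then bounds every $H^m$ norm by $C_m\delta\min\{1,e^{k_0s}\}$. These solutions form a Cauchy sequence in $L^2$, and the limit gives $B_0$. Time derivatives are bounded from the equation.

Fix $\theta\in(|\omega|,1)$, and let $s\ge0$ and $|y|\le\theta s+3$. For small $\delta_0$, the characteristic speeds exceed $(1+\theta)/2$ in absolute value. Hence each backward characteristic $y(s')$ from $(s,y)$ satisfies $|s'|+|y(s')|\ge\frac{1-\theta}2s-3$. Integrating \eqref{hyp} along it gives $|R_\pm(s,y)|\le C\delta e^{-2\gamma s}$ for some $\gamma>0$. Interpolating with the global bounds, we get $|\p^\alpha B_0|\le C_\alpha\delta e^{-\gamma|s|}$ for $|y|\le\theta|s|+2$.

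Since $\p_\sigma P[\Phi_\mu]\ne0$, equation \eqref{ODE} has the form $\ddot Y_0=f(s,Y_0,\dot Y_0)$, where every term of $f$ contains a derivative of $B_0$. So $f$ and its derivatives are $O(\delta e^{-\gamma|s|})$ when $|Y_0|\le\theta|s|+1$ and $\dot Y_0$ is near $\omega$. For small $\delta_0$, the equation $\dot Y_0=\omega+\int_{-\infty}^sf$ is solved by contraction in the set $|\dot Y_0-\omega|\le C\delta\min\{1,e^{\gamma s}\}$.
\end{proof}

\subsection{A transmission problem}
Consider a smooth function of $s$ with values in $\R^n$, $\mathscr P$ or $H^\infty(\R_y)$. We call it \emph{tempered} if each seminorm of each of its $s$-derivatives is bounded by $C\vartheta w(s)$, where
\[
w(s)=e^{\gamma s}\ \text{ for }s\le0,\qquad w(s)=(1+s)^C\ \text{ for }s\ge0 .
\]
The constant $C$ may depend on the seminorm and on the derivative, and may change from line to line. We call the function \emph{transient} if the bound for $s\ge0$ holds with an extra factor $e^{-\gamma s}$. Products and primitives $\int_{-\infty}^s$ of tempered functions are tempered. The product of a tempered and a transient function is transient.

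Let $\mathcal T B=\p_sB+\p_yJ(B+B_0\circ B)$ be the linearization of \eqref{SV}.

\begin{lemma}\label{trans}
Given tempered $f^\pm(s)\in H^\infty$ and $g(s)\in\R^2$, there are tempered $B^\pm(s)\in H^\infty$ such that
\[
\mathcal TB^\pm=f^\pm\ \text{ for }\pm(y-Y_0(s))\ge0,\qquad (B^+-B^-)(s,Y_0(s))=g(s).
\]
If the data are transient, then $\|B^\pm(s)\|_{H^m}\le C_m\vartheta$.

If moreover $\delta=0$, there is a free wave $B^{\rm out}$, with $(B^{\rm out})_1\pm(B^{\rm out})_2=r^\pm(y\mp s)$ and $r^\pm\in H^\infty$, such that all derivatives of $B^\pm-B^{\rm out}$ are $O((1+s)^Ce^{-\gamma s})$ in $L^2(\pm(y-\omega s)>0)$ as $s\to+\infty$. If $B^{\rm out}=0$, then $B^\pm$ are transient.
\end{lemma}

\begin{proof}
Put $\bar y=y-Y_0(s)$. The matrix $J(I+B_0\circ{})-\dot Y_0$ is close to $J-\omega$, hence invertible. Therefore the equation $\mathcal TD=f^+-f^-$, together with $D|_{\bar y=0}=g$, determines recursively all the derivatives $\p_y^jD$ at $\bar y=0$, and these are tempered.

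Let $D^n$ be the resulting Taylor polynomial of degree $n$ in $\bar y$, multiplied by a fixed cutoff equal to $1$ near $\bar y=0$. Then
\[
f^n=f^-+\mathbf 1_{\bar y>0}\,(f^+-f^--\mathcal TD^n)
\]
belongs to $H^n$, with norm at most $C\vartheta w(s)$. Let $\tilde B^n$ solve $\mathcal T\tilde B^n=f^n$ on the whole line and vanish at $s=-\infty$. The matrix $I+B_0\circ{}$ symmetrizes $\mathcal T$, and the norms of $B_0$ have bounded integrals over $s\le s_0/\delta$, by \eqref{B0}. Hence
\[
\|\tilde B^n(s)\|_{H^n}\le C_n\int_{-\infty}^s\|f^n\|_{H^n}\,ds' .
\]

The function $B=\tilde B^n+\mathbf 1_{\bar y>0}D^n$ solves the problem on each side and has jump $g$. It does not depend on $n\geq 1$, because the difference of two such functions is an $H^1$ solution of $\mathcal TB=0$ vanishing at $-\infty$. So $B$ is tempered in $H^\infty$ on each side, the time derivatives being given by the equation. We extend its two restrictions in $\bar y$ by Seeley's operator \cite{Se}, which is linear and bounded on every $H^m$.

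For transient data, $f^n$ and $D^n$ decay like $(1+s)^Ce^{-\gamma s}$, which gives the uniform bound. If $\delta=0$, take $B^{\rm out}(s)=\int_\R e^{-(s-s')J\p_y}f^n(s')\,ds'$.
\end{proof}

Any tempered extension across the curve serves our purposes. When $f^+=f^-$ and $g=0$, we take $B^+=B^-=B$.

\section{The interaction regime}\label{sec3}

\subsection{Outer and inner equations}
Let $s=\ve t$ and $y=\ve x$. In these variables $\bF=\sum_{k\le3}\ve^k\bF_k(s,y)$, with transient coefficients. For a slow function $B(s,y)$, the equation $\cS(B)=0$ is
\begin{equation}\label{outer}
(1-\ve^2\p_y^2)\p_sB+\p_yJ\big(B+\tfrac12B\circ B+\ve^2K\p_y^2B-\bF\big)=0 .
\end{equation}
We look for formal series
\[
B^\pm=B_0+\sum_{k\ge1}\ve^kB_k^\pm(s,y),\qquad Y=\sum_{k\ge0}\ve^kY_k(s),\qquad W=\sum_{k\ge0}\ve^kW_k(s,z),
\]
where $z=x-Y(s)/\ve$ and $W_0=\Phi_{\mu(s)}$. Let $\beta^\pm=\sum\ve^k\beta^\pm_k(s,z)$ be the Taylor series in $\ve$ of $B^\pm(s,Y+\ve z)$. Its coefficients are polynomials in $z$. We write $\beta=\beta^-$. The inner equation is
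\begin{equation}\label{inner}
H'[W]-\dot YJAW+\beta\circ W+\ve JA\,\p_z^{-1}\p_sW=0 .
\end{equation}
Applying $J\p_z$ to its left side gives exactly $\cS(\beta+W)-\cS(\beta)$. At order zero, \eqref{outer} and \eqref{inner} reduce to \eqref{SV} and \eqref{profile}.

\begin{proposition}\label{formal}
There are tempered $B_k^\pm\in H^\infty$, $W_k\in\mathscr P$ $(k\ge1)$, $Y_1-x_0$ and $Y_k$ $(k\ge2)$ such that, as formal series, $B^\pm$ solves \eqref{outer} for $\pm(y-Y_0)\ge0$, $W$ solves \eqref{inner}, and $W^\infty=\beta^+-\beta^-$.
\end{proposition}

\subsection{Resolution of the linear systems}
We prove Proposition \ref{formal}. In this subsection, derivatives of $B_0$ are evaluated at $(s,Y_0(s))$, so they are transient by \eqref{B0loc}.

\medskip\noindent{\bf Step 1. The inner problem.}
For $k\ge1$, write $\beta_k=b_k+\tilde\beta_k$ with
\[
b_k(s)=B_k^-(s,Y_0)+Y_k\,\p_yB_0 .
\]
Then $\tilde\beta_k$ involves only indices smaller than $k$. The order $k$ of \eqref{inner} is
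\[
\cL_{\mu(s)}W_k=\dot Y_kJAW_0-b_k\circ W_0+G_k,
\]
where
\[
G_k=-JA\p_z^{-1}\p_sW_{k-1}-\tilde\beta_k\circ W_0+\sum_{i=1}^{k-1}\Big(\dot Y_iJAW_{k-i}-\beta_i\circ W_{k-i}-\tfrac12W_i\circ W_{k-i}\Big)
\]
also involves only indices smaller than $k$. Suppose that
\begin{equation}\tag{$C_k$}
\la G_k,W_0'\ra=0 .
\end{equation}
Then, by Lemma \ref{family}, a solution is
\begin{equation}\label{Wk}
W_k=Z_k+\p_\mu\Phi\cdot(\dot Y_k,b_k),\qquad Z_k=\cL_{\mu(s)}^{-1}G_k .
\end{equation}
The last term of $W_k$ is even and belongs to $\mathscr S$. In particular $W_k^\infty=Z_k^\infty$.

For $k=1$ we have $\tilde\beta_1=z\p_yB_0$, and an integration by parts turns $(C_1)$ into \eqref{ODE}. So $(C_1)$ holds. Note that $Z_1$ is transient, and that it vanishes in case (A).

Assume now that all terms of index smaller than $k$ have been constructed, and that $(C_k)$ holds. Then $Z_k$ is known and tempered.

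\medskip\noindent{\bf Step 2. The outer problem.}
The order $k$ of \eqref{outer} is $\mathcal TB_k^\pm=f_k^\pm$, with known tempered right sides. We impose
\begin{equation}\label{jump}
(\beta_k^+-\beta_k^-)(s,0)=Z_k^\infty(s,0).
\end{equation}
Since $B_0$ has no jump, the left side equals $(B_k^+-B_k^-)(s,Y_0)$ plus known tempered terms, and it does not contain $Y_k$. Lemma \ref{trans} provides $B_k^\pm$.

\medskip\noindent{\bf Step 3. The trajectory.}
We choose $Y_k$ so that $(C_{k+1})$ holds. By \eqref{Wk}, $W_k$ is a known function plus the even function
\[
e_k=\p_\mu\Phi\cdot(\dot Y_k,Y_k\p_yB_0).
\]
Even functions do not contribute to $(C_{k+1})$. Both $W_1-Z_1$ and $\beta_1-z\p_yB_0$ are even. The only odd term of $\tilde\beta_{k+1}$ that contains $Y_k$ is $Y_kz\,\p_y^2B_0$. Hence, modulo even functions and known tempered functions, $G_{k+1}$ equals
\[
-JA\p_z^{-1}\p_se_k+\dot Y_kJAZ_1-Y_k\p_yB_0\circ Z_1-e_k\circ(Z_1+z\p_yB_0)-Y_kz\,\p_y^2B_0\circ W_0 .
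\]
This includes the case $k=1$, because the terms quadratic in $(Y_1,\dot Y_1)$ are even.

The pairing of the first term with $W_0'$ is $\la JA\p_se_k,W_0\ra$. Therefore $(C_{k+1})$ takes the form
\[
\p_\sigma P[\Phi_{\mu(s)}]\,\ddot Y_k=\alpha_1\dot Y_k+\alpha_0Y_k+\text{(tempered)},
\]
where $\alpha_0,\alpha_1$ are transient. In particular $\int(1+|s|)(|\alpha_0|+|\alpha_1|)\,ds\le C$. Volterra iteration from $-\infty$ and Gronwall's lemma give a solution for which $Y_k$ is tempered, or $Y_1-x_0$ if $k=1$. We then define $W_k$ by \eqref{Wk}, which closes the induction.

\medskip\noindent{\bf Step 4. Matching.}
Both $W^\infty$ and $\beta^+-\beta^-$ are series $D$ with polynomial coefficients and $D_0=0$, and both satisfy $\cS(\beta+D)=\cS(\beta)$. For the first, take the polynomial part of $J\p_z$ applied to \eqref{inner}. For the second, use \eqref{outer} and all its derivatives on the curve.

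If the two series agree below order $k$, the difference $E$ of their $k$-th coefficients satisfies $\p_z\cL^\infty_{\mu(s)}E=0$. So $E$ is constant in $z$, and $E=0$ by \eqref{jump}. This proves Proposition \ref{formal}. \qed

\subsection{Error estimates}
Fix $N\ge3$, and let a superscript $N$ denote truncation after order $N$. Set $\rho(t)=Y^N(\ve t)/\ve$, $z=x-\rho(t)$, and
\begin{equation}\label{U}
\bU=(1-\Theta(z))B^{-,N}(s,y)+\Theta(z)B^{+,N}(s,y)+\sum_{k=0}^N\ve^k\mathring W_k(s,z).
\end{equation}

\begin{lemma}\label{residual}
For every $m$, one has $\|\cS(\bU)(t)\|_{H^m}\le C\vartheta\,\ve^{N+1}w(\ve t)$.
\end{lemma}

\begin{proof}
Write $\cS(\bU)=(1-\Theta)\cS(B^{-,N})+\Theta\,\cS(B^{+,N})+\mathcal R$.

The function $\cS(B^{+,N})$ is a finite sum $\sum_j\ve^{j+1}E_j(s,y)$, with $E_j$ tempered in $H^\infty$. For $j\le N$, $E_j$ vanishes on $y\ge Y_0$, so it is flat on the curve. On the part of the support of $\Theta$ where $y<Y_0$, we have $|y-Y_0|\le C\ve(1+w)$. Thus these terms are smaller than any power of $\ve$. The terms with $j>N$ are $O(\vartheta\ve^{N+3/2}w)$ in $H^m(\R_x)$. The term $(1-\Theta)\cS(B^{-,N})$ is handled in the same way.

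Each term of $\mathcal R$ contains a Schwartz function of $z$, namely a derivative of $\Theta$, the function $\Theta(1-\Theta)$, or some $\mathring W_k$ or one of its derivatives. Substitute $y=Y^N+\ve z$ and expand in $\ve$ at fixed $(s,z)$. Up to order $N$, the series of $\bU$ is
\[
\beta+\Theta W^\infty+\mathring W=\beta+W .
\]
The series of $\cS(\beta+W)$ and $\cS(\beta^\pm)$ vanish by Proposition \ref{formal}. So the Taylor coefficients of $\mathcal R$ vanish up to order $N$. The Taylor remainder is $\ve^{N+1}$ times a sum of terms, each having a tempered factor and a Schwartz factor. The latter absorbs the powers of $z$.
\end{proof}

\section{Stability estimates and the generalized solitary wave}\label{sec4}

\subsection{Preliminaries}
Fix $L\ge1$ and put
\[
S=\min\{s_0/\delta,L|\log\ve|\},\qquad T=S/\ve,\qquad \nu=\delta+\ve^{1/4}.
\]
In this section $t\le T$, and $\ve$ is small depending on $N$ and $L$. Each tempered quantity is then $O(|\log\ve|^C)$, so its product with $\ve^{1/2}$ is at most $\ve^{1/4}$. As a result, the constants in Lemma \ref{bounds} and Proposition \ref{linear} do not depend on $N$ or $L$.

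Let $D_t=\p_t+\rho'\p_x$ and $\cH=H''[\bU]-\rho'JA$. The linearization of $\cS$ at $\bU$ is
\[
\cA=AD_t+\p_xJ\cH .
\]
The following function $\bT$ translates the solitary wave relative to the long wave:
\[
\bw=\bU-B_0(s,y),\qquad \bT_1=\p_\mu\Phi_{\mu(s)}(z)\cdot\big(0,\p_yB_0(s,Y_0)\big),\qquad \bT=\bw_x-\ve\bT_1 .
\]

\begin{lemma}\label{bounds}
One has
\begin{gather}
\|\bw-\bQ_\omega(z)\|_{H^3}+\|B_0\|_{L^\infty}+|\rho'-\omega|+\|\bT_1\|_{H^3}\le C\nu,\label{b1}\\
\|D_t\bw\|_{H^3}+\|D_tB_0\|_{L^\infty}+|\rho''|+\|\cH\bw_x\|_{L^2}+\|\cH\bT\|_{L^2}\le C\nu\ve,\label{b2}\\
\|\cA\bT\|_{L^2}\le C\nu\ve^2 .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{U}, $\bw=W_0+\ve\bw_1$, where $\bw_1$ is $O(w)$ in $L^\infty$ and $O(\ve^{-1/2}w)$ in $H^m$. Since $D_tz=0$, applying $D_t$ gains a factor $\ve$. With Lemma \ref{long}, this gives \eqref{b1} and the first three bounds in \eqref{b2}.

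Let $e=\cS(\bU)-\cS(B_0)$. By \eqref{SV}, $\cS(B_0)$ is $\ve^2$ times a slow function bounded in $H^\infty(\R_y)$. With Lemma \ref{residual}, we get $\|e\|_{L^2}\le C\ve^{3/2}$ and $\|e_x\|_{L^2}\le C\ve^{5/2}$. The definition of $e$ reads
\begin{equation}\label{weq}
AD_t\bw+J\cH\bw_x+\ve J(\p_yB_0\circ\bw)=e,
\end{equation}
which gives the rest of \eqref{b2}.

Differentiate \eqref{weq} in $x$ and use $\cL_{\mu(s)}\bT_1=-\p_yB_0(s,Y_0)\circ W_0$. We obtain
\[
\cA\bT=e_x-\ve AD_t\bT_1-\ve J\p_x\Xi,
\]
where
\[
\Xi=\big(\p_yB_0(s,y)-\p_yB_0(s,Y_0)\big)\circ W_0+\ve\,\p_yB_0(s,y)\circ\bw_1+(\cH-\cL_{\mu(s)})\bT_1 .
\]
The first two terms of $\cA\bT$ are $O(\nu\ve^2)$. For the third, note that $y-Y_0=\ve(z+Y_1+\dots)$, and that
\begin{gather*}
\cH-\cL_{\mu(s)}=\big(B_0(s,y)-B_0(s,Y_0)+\ve\bw_1\big)\circ{}-(\rho'-\dot Y_0)JA,\\
\p_x\bw_1=\Theta'(z)(B_1^+-B_1^-)+\p_z\mathring W_1+O_{L^2}(\ve^{1/2}w).
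\end{gather*}
Up to an error $O(\ve^{3/2}w)$ in $L^2$, it follows that $\p_x\Xi$ is $\ve$ times a sum of terms with the following structure. Each is rapidly decreasing in $z$, involves only profiles of index $0$ and $1$, and contains a derivative of $B_0$. The region $|z|\ge\ve^{-1/2}$ is negligible. In its complement, that derivative is $O(\delta e^{-\gamma|s|})$ by \eqref{B0loc}, which absorbs the polynomial growth of the other factors. Thus $\|\p_x\Xi\|_{L^2}\le C\nu\ve$, and \eqref{b3} follows.
\end{proof}

\subsection{Energy and momentum estimates}

\begin{proposition}\label{linear}
If $\delta_0$ is small enough, every $H^1\times H^1$ solution of $\cA\xi=r$ satisfies, for $t_0\le t\le T$,
\[
\|\xi(t)\|\le C\ve^{-2}\Big(e^{\gamma\ve(t-t_0)/4}\|\xi(t_0)\|+\int_{t_0}^te^{\gamma\ve(t-t')/4}\|r(t')\|_{L^2}\,dt'\Big).
\]
\end{proposition}

\begin{proof}
By density we may assume that the data are smooth. By \eqref{b1}, $\la\bT,\bQ_\omega'(z)\ra$ is bounded below. So we can write $\xi=\zeta(t)\bT+\psi$ with $\la\psi,\bQ'_\omega(z)\ra=0$. Then
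\begin{equation}\label{psi}
AD_t\psi+\p_xJ\cH\psi=\tilde r-\zeta'A\bT,\qquad \tilde r=r-\zeta\cA\bT .
\end{equation}
Pairing with $A^{-1}\bQ_\omega'(z)$ gives $|\zeta'|\le C(\|\psi\|+\|\tilde r\|_{L^2})$.

Let $\mathcal G=\frac12\la\cH\psi,\psi\ra$ and $\pi=\la JA\bw,\psi\ra$. Since $A^{-1}\p_xJ$ is skew-adjoint and $\la JA\bw,\bw_x\ra=0$, equation \eqref{psi} gives
\begin{align*}
\mathcal G'&=\la\cH\psi,A^{-1}\tilde r\ra-\zeta'\la\psi,\cH\bT\ra+\tfrac12\la D_t\bU\circ\psi,\psi\ra-\tfrac12\rho''\la JA\psi,\psi\ra,\\
\pi'&=\la JAD_t\bw+\cH\bw_x,\psi\ra+\la J\bw,\tilde r\ra+\ve\zeta'\la JA\bw,\bT_1\ra .
\end{align*}
By Lemma \ref{bounds},
\[
|\mathcal G'|\le C\|\psi\|\big(\nu\ve\|\psi\|+\|\tilde r\|_{L^2}\big),\qquad |\pi'|\le C\big(\nu\ve\|\psi\|+\|\tilde r\|_{L^2}\big).
\]
By \eqref{coer} and \eqref{b1}, for a fixed large $C_1$ and small $\nu$, the quantity $n=(\mathcal G+C_1\pi^2)^{1/2}$ is comparable to $\|\psi\|$. Using \eqref{b3}, we find
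\[
|n'|\le C\big(\nu\ve n+\nu\ve^2|\zeta|+\|r\|_{L^2}\big),\qquad |\zeta'|\le C\big(n+\nu\ve^2|\zeta|+\|r\|_{L^2}\big).
\]
Hence $\tilde n=n+\nu^{1/2}\ve|\zeta|$ satisfies $\tilde n'\le C\nu^{1/2}\ve\,\tilde n+C\|r\|_{L^2}$. Choose $\delta_0$ and $\ve$ so that $C\nu^{1/2}\le\gamma/4$. Since $C^{-1}\tilde n\le\|\xi\|\le C\ve^{-2}\tilde n$, Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{exist}
Let $N\ge6+\gamma L/2$. There is a unique solution $\bv$ of \eqref{S} satisfying \eqref{incoming}. It exists for $t\le T$, and
\begin{equation}\label{close}
\|\bv(t)-\bU(t)\|\le C\vartheta\,\ve^{N-2}e^{\gamma\ve t/2}\le C\vartheta\,\ve^{N-2-\gamma L/2}.
\end{equation}
In particular, $\bv$ does not depend on $N$ or $L$.
\end{proposition}

\begin{proof}
The function $\xi=\bv-\bU$ must solve
\[
\cA\xi=-\cS(\bU)-\tfrac12\p_xJ(\xi\circ\xi).
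\]
We use the weight $e^{-\gamma\ve t/2}$ and the supremum over $t\le T$, measuring $\xi$ in $H^1$ and source terms in $L^2$. By Proposition \ref{linear}, the Duhamel integral from $-\infty$ has norm at most $C\ve^{-3}$. The source $\cS(\bU)$ has norm at most $C\vartheta\ve^{N+1}$, and the quadratic map has norm at most $C\ve^{-\gamma L/2}$. So we have a contraction on a ball of radius $C\vartheta\ve^{N-2}$, which gives \eqref{close}. At fixed $\ve$, the functions $\bU-\bQ_\omega(\cdot-\omega t-x_0)$ and $h$ are $O(e^{\gamma\ve t})$ as $t\to-\infty$. Thus \eqref{incoming} holds.

Let $\tilde\bv$ be any solution satisfying \eqref{incoming}. In what follows $t\to-\infty$, and constants may depend on $\ve$. By \eqref{balance}, $H[\tilde\bv]-H[\bQ_\omega]$ and $P[\tilde\bv]-P[\bQ_\omega]$ are $O(e^{\gamma\ve t})$. Hence so are $\cD[\tilde\bv]$ and $\sigma(\tilde\bv)-\omega$. Lemma \ref{defect} and \eqref{modul} give a center $\tilde\rho$ with
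\[
\|\tilde\bv-\bQ_\omega(\cdot-\tilde\rho)\|+|\tilde\rho'-\omega|=O(e^{\gamma\ve t/2}).
\]
By \eqref{incoming}, $\tilde\rho-\omega t\to x_0$. Integrating, we obtain $\|\tilde\bv-\bU\|=O(e^{\gamma\ve t/2})$.

Apply Proposition \ref{linear} to $\bv-\tilde\bv$ and let $t_0\to-\infty$. The weighted norm of $\bv-\tilde\bv$ on $(-\infty,t_1]$ is then at most $Ce^{\gamma\ve t_1/2}$ times itself. It vanishes for $t_1$ negative enough, and local uniqueness gives $\tilde\bv=\bv$.
\end{proof}

\section{The outgoing waves}\label{sec5}

In this section we are in case (A). We write $\bQ=\bQ_\omega$ and $\sG=I-\omega J$, and $M,M',\Pi'$ are evaluated at $\omega$.

\subsection{The first radiating order}
Let $\hat Q=\sum\ve^j\hat Q_j$ be the Taylor series of $\bQ_{\dot Y(s)}$, and let $V=W-\hat Q$. Then $V_0=0$ and $\la V_j,\bQ'\ra=0$. Subtracting the profile equation of $\hat Q$ from \eqref{inner}, we get
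\begin{equation}\label{Vj}
\cL V_j=-B_j^-(s,\omega s)\circ\bQ-JA\p_z^{-1}\p_sW_{j-1}+\mathcal N_j .
\end{equation}
Each term of $\mathcal N_j$ contains a factor $V_i$ or a derivative of $B_i^-$ (possibly of order zero), with $1\le i<j$.

\begin{lemma}\label{kstar}
Suppose that $B_i^\pm$, $V_i$ and $\ddot Y_i$ are transient for $1\le i<j$. Then the transmission problem for $B_j^\pm$ has transient data, so Lemma \ref{trans} defines $B_j^{\rm out}$ and $r_j^\pm$. If $B_j^{\rm out}=0$, then $B_j^\pm$, $V_j$ and $\ddot Y_j$ are transient.
\end{lemma}

\begin{proof}
For $i<j$, the function $\p_sW_i=\p_s\hat Q_i+\p_sV_i$ is transient, and so is $\mathcal N_j$. The first term on the right of \eqref{Vj} belongs to $\mathscr S$, so $W_j^\infty=V_j^\infty$ is transient. Hence the jump prescribed by \eqref{jump} is transient. The sources $f_j^\pm$ are built from $\bF_j$ and the earlier $B_i^\pm$, so they are transient too.

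If $B_j^{\rm out}=0$, then $B_j^\pm$ is transient by Lemma \ref{trans}, and $V_j$ is transient by \eqref{Vj}. Now pair \eqref{Vj} at order $j+1$ with $\bQ'$. The left side and the first term on the right drop out, so $\la JA\p_sW_j,\bQ\ra$ is transient. This quantity equals $\Pi'\ddot Y_j$ plus a transient function.
\end{proof}

We define $k_*$ as the first $j\ge1$ with $B_j^{\rm out}\ne0$, and $k_*=\infty$ if there is none. We put $r^\pm=r_{k_*}^\pm$, and $\omega_j=\lim_{s\to+\infty}\dot Y_j(s)$ for $j<k_*$.

\subsection{First order}
Since $Z_1=0$, the first outer term has no jump. It is the solution $B_1=(p,q)$ of \eqref{linearwave}, that is,
\begin{equation}\label{B1}
(p\pm q)(s,y)=\pm\int_{-\infty}^s\p_yh_0\big(s',y\mp(s-s')\big)\,ds' .
\end{equation}
Hence $r_1^\pm=\pm(X_{\pm1}h_0)'$. Since $X_{\pm1}h_0$ decays at infinity, this proves Theorem \ref{order}(1).

The function $b(s)=B_1(s,\omega s)$ is transient, by the argument with characteristics used for Lemma \ref{long}. By \eqref{Wk}, the function $W_1=\dot Y_1\Lambda\bQ-\cL^{-1}(b\circ\bQ)$ is even.

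Integrating the profile equation gives $\frac12\int\bQ_\sigma\circ\bQ_\sigma=-(I-\sigma J)M(\sigma)$. On the line $y=\omega s$, equation \eqref{linearwave} gives $\sG\p_yB_1=(\p_yh_0,0)-J\dot b$. Therefore $(C_2)$ reads
\[
\frac d{ds}\la W_1,JA\bQ\ra=\sG M\cdot\p_yB_1(s,\omega s)=M_1\,\p_yh_0(s,\omega s)-JM\cdot\dot b .
\]
On the other hand,
\[
\la W_1,JA\bQ\ra=\la\cL W_1,\Lambda\bQ\ra=\Pi'\dot Y_1+(\sG M'-JM)\cdot b .
\]
Combining the two identities,
\begin{equation}\label{Y1}
\Pi'\dot Y_1(s)=M_1\int_{-\infty}^s\p_yh_0(s',\omega s')\,ds'-\sG M'\cdot b(s).
\end{equation}
This gives the value of $\omega_1$ in \eqref{shift}.

By \eqref{B1} and Fubini's theorem, $\int(p\pm q)(s,\omega s)\,ds=X_\omega h_0(0)/(1\mp\omega)$. In other words, $\sG\int b=(X_\omega h_0(0),0)$. Integrating \eqref{Y1} once more, we find
\[
\Pi'\Delta=-M_1\int s\,\p_yh_0(s,\omega s)\,ds-M_1'\,X_\omega h_0(0)=-\p_\sigma\Gamma(\omega,0).
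\]
This completes the proof of \eqref{shift}.

\subsection{Second order}
Suppose that $h_0$ is not radiating. In \eqref{B1} we may then replace $\int_{-\infty}^s$ by $-\int_s^\infty$. So $B_1$ and its derivatives decay exponentially in $(s,y)$.

Define the $2\times2$ matrix $\sM$ by $\sM e=-\int\cL^{-1}(e\circ\bQ)\,dz$, and set
\begin{equation}\label{mass}
m(s)=\int W_1\,dz=\dot Y_1M'+\sM b,\qquad m_\pm=m_1\pm m_2 .
\end{equation}
Since $G_2^\infty=-J\dot m$, the jump of $B_2$ is $-\sG^{-1}J\dot m$. Thus the function $B_2$, equal to $B_2^\pm$ on the two sides of the line, satisfies
\begin{equation}\label{B2}
\p_sB_2+\p_yJ\big(B_2+\tfrac12B_1\circ B_1\big)=-\dot m(s)\,\boldsymbol\delta(y-\omega s),
\end{equation}
where $\boldsymbol\delta$ is the Dirac mass. Integrating along the characteristics gives
\begin{equation}\label{r2}
r_2^\pm(y)=-\frac d{dy}\Big[N_\pm(y)\mp m_\pm\Big(\frac y{\omega\mp1}\Big)\Big],\qquad N_\pm=X_{\pm1}\big(pq\pm\tfrac12q^2\big).
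\end{equation}

\begin{lemma}\label{rigid}
If $h_0\ne0$ is not radiating, then $N_+'$ and $N_-'$ are not both identically zero.
\end{lemma}

\begin{proof}
Otherwise $N_\pm=0$, since these functions decay. But
\[
\int(N_+-N_-)\,dy=\iint q^2\,ds\,dy .
\]
So $q=0$. Then \eqref{linearwave} gives $\p_sp=0$, hence $p=0$, and finally $\p_yh_0=0$. This forces $h_0=0$.
\end{proof}

The functions $N_\pm$ are quadratic in $h_0$, while $m$ is linear by \eqref{Y1} and \eqref{mass}. For the profile $\lambda h_0$, the pair $r_2^\pm$ therefore has the form $\lambda^2r_{\rm quad}+\lambda r_{\rm lin}$, with $r_{\rm quad}\ne0$. It vanishes for at most one $\lambda\ne0$. This proves Theorem \ref{order}(2).

\subsection{An exceptional bottom}\label{exceptional}
We prove Theorem \ref{order}(3). Let $\bQ$ be given by \eqref{explicit}.

\medskip\noindent{\bf Step 1. The vectors $M'$ and $\sM(1,\omega)$ are independent.}
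Let $\phi=\sech^2(z/2)$, so that $A\phi=\frac32\phi^2$. The vectors $e_1=(1,\kappa)$ and $e_2=(2,-\kappa)$ are $\sG$-orthogonal, and a direct computation gives
\[
\bQ\circ e_j=\lambda_j\phi\,\sG e_j,\qquad \lambda_1=-3,\qquad\lambda_2=\frac{3(\kappa^2-1)}{4-\kappa^2}>0 .
\]
Since $K=-I$, we obtain the diagonalization $\cL(fe_j)=\big((A+\lambda_j\phi)f\big)\sG e_j$; compare \cite{HSS}. It implies $(i)$ and $(ii)$, while $(iii)$ follows from $\Pi=\frac{144}5\kappa(1-\kappa^{-2})^2$. It also gives
\[
\sM e_j=-\lambda_j\Big(\int(A+\lambda_j\phi)^{-1}\phi\Big)e_j .
\]
For $j=1$ the eigenvalue is $-6$, because $(A-3\phi)(\phi+\frac z2\phi')=-\phi$. For $j=2$ it is negative, by the maximum principle. Now
\[
(1,\omega)=\frac{4-\kappa^2}{3\kappa^2}\,e_1+\frac{2(\kappa^2-1)}{3\kappa^2}\,e_2,\qquad
\frac{dM}{d\kappa}=-\frac4{\kappa^3}\big((2\kappa^2+4)e_1-(\kappa^2-1)e_2\big).
\]
So $\sM(1,\omega)$ has two negative coordinates in this basis, whereas the coordinates of $M'$ have opposite signs. Note also that $M_1=-12(1-\kappa^{-2})\ne0$.

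\medskip\noindent{\bf Step 2. The function $m$ can be prescribed.}
Take $h_0=g_{ss}-g_{yy}$ with $g$ exponentially decreasing. Then $B_1=(-g_{yy},g_{sy})$. Suppose that on the line $y=\omega s$ we have $g=g_y=0$, $g_{yy}=g_2(s)$ and $g_{yyy}=g_3(s)$. Then
\[
b=-g_2\,(1,\omega),\qquad \p_yh_0(s,\omega s)=-2\omega\dot g_2-(1-\omega^2)g_3 .
\]
Given a decaying function $m$ with values in $\R^2$, use Step 1 to define scalar functions $\tau$ and $g_2$ by $m=\tau M'-g_2\sM(1,\omega)$. Then set
\[
\iota=M_1^{-1}\big(\Pi'\tau-g_2\,\sG M'\cdot(1,\omega)\big),\qquad g_3=-\frac{\dot\iota+2\omega\dot g_2}{1-\omega^2}.
\]
With these traces, \eqref{Y1} gives $\dot Y_1=\tau$, so \eqref{mass} returns the given $m$.

Let $E^n=\sech(s)H^n(\R)$, with $n\ge2$ real. If $m\in E^n$, then $g_2\in E^n$ and $g_3\in E^{n-1}$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. With $\bar y=y-\omega s$, define the usual lifting of these traces,
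\[
\mathcal Em=\sech(s)\sum_{j=2}^3\frac{\bar y^j}{j!}\,\chi\big(\bar y\,(1-\p_s^2)^{1/2}\big)\big(\cosh(s)\,g_j\big).
\]
It has the required traces and is supported in $|\bar y|\le1$. By Plancherel's theorem, the map $m\mapsto\cosh(s)\mathcal Em$ is bounded from $E^n$ to $H^{n+5/2}(\R^2)$.

\medskip\noindent{\bf Step 3. Fixed point.}
By \eqref{r2}, we have $r_2^\pm=0$ provided $m=\mathcal Q(g)$, where $\mathcal Q(g)$ is the vector function defined by
\[
\mathcal Q(g)_1\pm\mathcal Q(g)_2=\pm N_\pm\big((\omega\mp1)s\big).
\]
For $g=\mathcal Em$, the right side is the integral of a quadratic form in $\nabla^2g$ over a segment of fixed length, which crosses the strip $|\bar y|\le1$ at $(s,\omega s)$. Since $H^{n+1/2}(\R^2)$ is an algebra, $m\mapsto\mathcal Q(\mathcal Em)$ is a bounded quadratic map from $E^n$ to $E^{n+1/2}$.

Choose a small nonzero $g^0\in C_c^\infty(\R^2)$ supported outside the strip. By contraction in $E^2$, the equation
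\[
m=\mathcal Q(g^0)+\mathcal Q(\mathcal Em)
\]
has a solution. The gain of half a derivative then puts $m$ in every $E^n$.

Let $g=g^0+\mathcal Em$. The two supports are disjoint, so $\mathcal Q(g)=m$. The profile $h_0=g_{ss}-g_{yy}$ satisfies \eqref{hyp} and has $r_1^\pm=r_2^\pm=0$. It is nonzero, since otherwise $B_1=0$ and then $g=0$. \qed

\section{End of proof of the main theorems}\label{sec6}

\subsection{The exit regime}
From now on $S=L|\log\ve|$ and $T=S/\ve$. For small $\ve$ we have $T\le T_\ve$.

\begin{lemma}\label{exit}
Suppose that, for some $\sigma$, $\rho_0$ and $\ell>0$,
\[
\bv(T)=\bQ_\sigma(\cdot-\rho_0)+\ell\,\ve^{1/2}f(\ve\,\cdot)+\xi,\qquad \|f\|\le C_2 .
\]
Suppose also that, for some $\alpha$ small enough depending on $C_2$,
\[
\|\xi\|\le\alpha\ell,\qquad |\sigma-\omega|+\ell+\ve^{1/2}\le\alpha,\qquad \ve^{k_0L-1/2}\le\alpha\ell^2 .
\]
Then $\bv$ is global and, for all $t\ge T$,
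\begin{equation}\label{Dfinal}
\cD[\bv(t)]=\ell^2\big(\tfrac12\la(I-\omega J)f,f\ra+O(\alpha)\big),\qquad |\sigma(\bv(t))-\sigma|\le C\ell .
\end{equation}
The same estimates hold with $(\eta,u)$ in place of $\bv$.
\end{lemma}

\begin{proof}
The function $\ve^{1/2}f(\ve\,\cdot)$ has the same $L^2$ norm as $f$. It is $O(\ve^{1/2})$ in $L^\infty$, and its derivative is $O(\ve)$ in $L^2$. So \eqref{Dfinal} at $t=T$ follows from \eqref{Dexp}.

As long as $\bv$ stays in the neighborhood where Lemma \ref{defect} applies, \eqref{balance} shows that $H$ and $P$ change by at most
\[
C\int_T^\infty\|\bF_x\|_{L^2}\,dt\le C\ve^{k_0L-1/2}\le C\alpha\ell^2 .
\]
The quantities $\cD$ and $\sigma(\bv)$ are Lipschitz functions of $(H,P)$, so \eqref{Dfinal} persists. By Lemma \ref{defect}, $\bv$ is then within $C\alpha$ of a translate of $\bQ_\omega$, and therefore never leaves the neighborhood. Finally, $\|h(t)\|_{H^1}\le C\alpha\ell^2$ for $t\ge T$.
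\end{proof}

\subsection{Proof of Theorem \ref{MT}}
Uniqueness is contained in Proposition \ref{exist}. Part (2) follows from \eqref{U} and \eqref{close} with $N$ large, together with the computation of $Y_1$ in Section \ref{sec5}. Indeed, $\ve W_1$, the further terms of $\bU$, and the further corrections of the center are all $O(\ve w)$.

Let $k\le k_*$ be finite. Choose $L$ with $\gamma L\ge4k$, and then $N\ge k+6+\gamma L/2$. At $s=S$, every transient quantity is $O(\ve^{3k})$. By Lemma \ref{kstar}, the terms of \eqref{U} of order smaller than $k$ therefore add up to $\bQ_{\omega_\ve}(z)+O(\ve^k)$.

The term of order $k$ is $\ve^kB_k^{\rm out}(S,y)$, up to an error $O(\ve^k|\log\ve|^C)$ in $H^1$. This error comes from $\mathring W_k$ and from the region $|z|\le|\log\ve|^C$ around the curve. The terms of higher order are $O(\ve^{k+1/2}|\log\ve|^C)$. With \eqref{close}, we obtain
\[
\bv(T)=\bQ_{\omega_\ve}(\cdot-\rho(T))+\ve^kB_k^{\rm out}(S,\ve\,\cdot)+O\big(\ve^k|\log\ve|^C\big).
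\]
Apply Lemma \ref{exit} with $\ell=\ve^{k-1/2}$, $f=B_k^{\rm out}(S,\cdot)$ and $\alpha=\ve^{1/4}$. Here
\[
\la(I-\omega J)f,f\ra=\tfrac12\big((1-\omega)\|r_k^+\|_{L^2}^2+(1+\omega)\|r_k^-\|_{L^2}^2\big).
\]
Global existence and boundedness follow. Lemma \ref{defect} and \eqref{modul} give part (3). For $k=k_*$ the last expression is positive, and Lemma \ref{defect} gives part (4). \qed

\subsection{Proof of Theorem \ref{large}}
We are now in case (B). The transmission problem for $B_1^\pm$ has zero source and the transient jump $Z_1^\infty(s,0)$. So Lemma \ref{trans} gives $\|B_1^\pm\|_{H^1}\le C\delta$. This term contributes $O(\delta\ve^{1/2})$ to $\bU-B_0-W_0$ in $H^1(\R_x)$, and all the other terms contribute $O(\delta\ve|\log\ve|^C)$. Together with Proposition \ref{exist} for large $N$, this proves (1).

For (2), fix $L$ with $\gamma L\ge10$. We may assume $\ell_0\le1$, so that $\delta\le\ve^{1/4}$ and $L|\log\ve|\le s_0/\delta$. Let $B^{(1)}$ be the solution of \eqref{linearwave}, and let $B^{(2)}$ solve
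\[
\p_sB^{(2)}+\p_yJ\big(B^{(2)}+\tfrac12B^{(1)}\circ B^{(1)}\big)=0,\qquad B^{(2)}(-\infty)=0 .
\]
Applying Duhamel's formula twice to \eqref{SV}, and using \eqref{B0}, we get in $H^1(\R_y)$
\[
B_0(S)=\delta B^{(1)}(S)+O(\delta^2S)=\delta B^{(1)}(S)+\delta^2B^{(2)}(S)+O(\delta^3S^2).
\]
If $h_0$ is radiating, $B^{(1)}$ is asymptotic to a nonzero free wave. If it is not, then $B^{(1)}(S)=O(\ve^5)$, and $B^{(2)}$ is asymptotic to the free wave with profiles $-N_\pm'$. That wave is nonzero by Lemma \ref{rigid}. In both cases, $f=\ell^{-1}\ve^{-1/2}B_0(S)$ satisfies
\[
C^{-1}\le\|f\|_{L^2}\le\|f\|\le C .
\]
When $\delta$ is a positive power of $\ve$, this computation does not use the smallness of $\ell$. With (1), it justifies the remark after the theorem.

Let $\sigma=\dot Y_0(S)$. By \eqref{B0loc}, $\|\Phi_{\mu(S)}-\bQ_\sigma\|\le C\delta\ve^{10}$. So (1) gives the decomposition required in Lemma \ref{exit}, with
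\[
\|\xi\|\le C\delta\ve^{1/2}\le C(\ve/\delta)\,\ell,\qquad |\sigma-\omega|\le C\delta .
\]
Fix $\alpha$ so small that the term $O(\alpha)$ in \eqref{Dfinal} is at most half of the main term. Then take $C_0$ large, $\ell_0$ small and $\ve$ small. Since $\ell\ge\ve^{3/2}$, all the hypotheses of Lemma \ref{exit} hold. Hence $\cD[(\eta,u)(t)]$ is comparable to $\ell^2$ for all $t\ge T$, and Lemma \ref{defect} completes the proof. \qed

\end{document}
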